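# A short proof of the generalized barycentric decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iglesias-Zemmour and Ziegler proved that a hamiltonian $N$-space whose moment map is onto a single coadjoint orbit is a flat bundle over that orbit. They also proved that the fibre classifies the extensions of the action to a group $G$ in which $N$ is normal. We give short proofs of both theorems in full generality. The first comes from comparing the kernels of the two sides of one identity of 2-forms. The second comes from applying Cartan's formula to one 1-form.

## 1. The theorems

Manifolds and Lie groups are nonempty, Hausdorff and second countable. Nothing is assumed connected, actions need not be proper, and orbits need not be embedded.

Let a Lie group $H$ act on a manifold $X$ and preserve a 2-form $\omega$. For $\xi\in\mathfrak h$, write $\xi x=\frac{d}{dt}\big|_{0}\exp(t\xi)x$, and write $\iota_\xi$ for contraction with this vector field. A *moment map* for $\omega$ is a smooth equivariant map $\Phi:X\to\mathfrak h^*$ satisfying Hamilton's equation
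$$\iota_\xi\omega=-d\langle\Phi,\xi\rangle\qquad(\xi\in\mathfrak h).$$
If $\omega$ is symplectic, $(X,\omega,\Phi)$ is a *hamiltonian $H$-space*. Isomorphisms are equivariant diffeomorphisms that respect the forms and the moment maps.

Fix a Lie group $N$ and a point $c\in\mathfrak n^*$. Let $K$ be the stabilizer of $c$, let $K^\circ$ be its identity component, and put
$$U=Nc=N/K,\qquad \tilde U=N/K^\circ,\qquad \Gamma=K/K^\circ .$$
Let $q:N\to U$ be the map $n\mapsto nc$. The Kirillov–Kostant–Souriau symplectic form $\omega_U$ is given by
$$q^*\omega_U=d\langle c,n^{-1}dn\rangle ,$$
and the inclusion $U\hookrightarrow\mathfrak n^*$ is a moment map for it. A hamiltonian $N$-space $(X,\omega,\Pi)$ is *primary over $U$* if $\Pi(X)=U$. Its *fibre* is $\Pi^{-1}(c)$.

If $\Gamma$ acts symplectically on $(V,\omega_V)$, the associated *flat bundle* is
$$\tilde U\times_\Gamma V=N\times_KV ,$$
the quotient of $N\times V$ by the action $k(n,v)=(nk^{-1},kv)$. It inherits a symplectic form from its covering space $\tilde U\times V$. This is the form whose pull-back to $N\times V$ is $q^*\omega_U\oplus\omega_V$. With the left action of $N$ and the moment map $[n,v]\mapsto nc$, the flat bundle is primary over $U$, with fibre $V$.

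**Theorem A** (generalized barycentric decomposition, [IZ, Theorem 1.9]).

1. *Let $(X,\omega,\Pi)$ be primary over $U$. Its fibre $V$ is a symplectic submanifold on which $K^\circ$ acts trivially, and $[n,v]\mapsto nv$ is an isomorphism of hamiltonian $N$-spaces $\tilde U\times_\Gamma V\to X$.*
2. *For two such spaces, restriction is a bijection from the isomorphisms $X_1\to X_2$ to the $\Gamma$-equivariant symplectomorphisms $V_1\to V_2$.*

Now let $N$ be a closed normal subgroup of a Lie group $G$. Then $G$ acts on $\mathfrak n^*$. Assume that it preserves $U$, and let $L$ be the stabilizer of $c$ in $G$.

A hamiltonian $G$-space $(X,\omega,\Phi)$ is *$N$-primary over $U$* if $\Pi=\Phi(\cdot)|_{\mathfrak n}$ has image $U$. Call a hamiltonian $L$-space $(V,\omega_V,\Psi)$ *admissible* if $\Psi(v)|_{\mathfrak k}=c|_{\mathfrak k}$ for all $v$. In [IZ] this is called "$K$-primary over $\{c|_{\mathfrak k}\}$".

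**Theorem B** (extension theorem, [IZ, Theorem 2.2]). *Theorem A induces a one-to-one correspondence between $N$-primary hamiltonian $G$-spaces over $U$ and admissible $L$-spaces. Precisely:*

1. *The fibre of such a $G$-space, with $\Psi(v)=\Phi(v)|_{\mathfrak l}$, is an admissible $L$-space.*
2. *If $V$ is admissible, then $K^\circ$ acts trivially on $V$. The action and moment map of $N$ on $\tilde U\times_\Gamma V$ extend in exactly one way to a hamiltonian $G$-space structure that induces the given $L$-action and $\Psi$ on $V$.*
3. *Restriction is a bijection from the isomorphisms $X_1\to X_2$ of hamiltonian $G$-spaces to the isomorphisms $V_1\to V_2$ of hamiltonian $L$-spaces.*

## 2. Previous work, and what is new

Souriau [So, Theorem 13.15] proved the Heisenberg case of Theorem A. For reduced spaces over embedded orbits, parts or versions of it are due to Kazhdan, Kostant and Sternberg [KKS], Guillemin and Sternberg [GS, Theorem 26.6], and Odzijewicz; see the end of [IZ, §1]. In the generality above, both theorems are due to Iglesias-Zemmour and Ziegler [IZ].

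The proofs in [IZ] are the simplest complete ones I know. Ziegler's later account [Z2, §8] refers to them. As Weinstein pointed out to those authors, complete Poisson maps to symplectic manifolds always carry a flat connection [CW, §7.6]. That argument constructs a connection and integrates it. It still leaves one to identify the $\Gamma$-structure, and it does not address $G$.

What is new here is the proofs, which remove the following steps.

**Theorem A.** The proof in [IZ] first establishes the orthogonal splitting $T_vX=\mathfrak nv\oplus T_vV$, starting from $\ker d\Pi=(\mathfrak nv)^\omega$. From this it deduces that $V$ is symplectic and that $K^\circ$ acts trivially. It then builds the diffeomorphism and computes both 2-forms on tangent vectors.

We obtain the identity of 2-forms first, without computation. Taking kernels gives both facts about $V$ at once. The splitting lemma and symplectic orthogonals are not needed.

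**Theorem B.** The proof in [IZ] has a lemma and seven steps. It builds a covering group $\tilde G$ from $N\rtimes L$ and makes it act on $\tilde U$ and on $V$. After choosing an extension of $c$ to $\mathfrak g$, it constructs a non-equivariant moment map for each action. It computes the two cocycles, shows that they cancel, descends to $X$, and checks independence of the choice.

We write down one canonical 1-form on $G\times V$. No covering group, auxiliary choice or cocycle occurs. This is the larger saving. Section 6 shows that the Kœnig theorem and the Mackey obstruction, which [IZ] extract from their construction, still follow quickly.

The tools are classical. Subtracting the orbit's form is the device of orbit reduction [M, KKS]; compare [Z1, §4] for primary spaces with $X/N$ a manifold. The form $\Omega$ in Section 5 is a pull-back of the form on $T^*G\times V$ used in symplectic induction [KKS]. A similar pull-back appears in Ziegler's proof of the imprimitivity theorem [Z2, §3].

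## 3. Three standard facts

Besides Cartan's formula, we use three facts about smooth actions. None involves symplectic geometry.

**(F1)** *Let $H$ act linearly on a finite-dimensional space $E$. A smooth map into $E$ with values in an orbit $Hc$ is smooth as a map into $H/H_c$.*

This says that orbits are initial submanifolds [OR, 2.3.12]. It is also used in [IZ]. The usual proof is recalled in the Appendix.

**(F2)** *Let $H$ act on $X$, and let $p:X\to H/H_c$ be smooth and equivariant. Then $V=p^{-1}(eH_c)$ is a submanifold, and $[h,v]\mapsto hv$ is a diffeomorphism $H\times_{H_c}V\to X$.*

Indeed, equivariance makes $p$ a submersion. If $s$ is any local section of $H\to H/H_c$, the inverse map is given locally by $x\mapsto[s(p(x)),\,s(p(x))^{-1}x]$.

**(F3)** *A form $\beta$ on a principal $H$-bundle is the pull-back of a form on the base, necessarily unique, if and only if $\beta$ is $H$-invariant and $\iota_\xi\beta=0$ for all $\xi\in\mathfrak h$.*

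For any action, we call a form with these two properties *basic*.

## 4. Proof of Theorem A

By (F1) and (F2), $\Pi$ is a smooth map to $U$, the fibre $V$ is a submanifold, and
$$a:N\times V\to X,\qquad a(n,v)=nv,$$
identifies $X$ with $N\times_KV$. Put $\omega_V=\omega|_V$.

The invariant forms $\omega$ and $\Pi^*\omega_U$ have the same moment map, namely $\Pi$, so their difference is basic. Its pull-back by the equivariant map $a$ is then basic on the principal $N$-bundle $N\times V\to V$. By (F3) it comes from a form on $V$. Restricting to $\{e\}\times V$, where $\Pi\circ a$ is constant, shows that this form is $\omega_V$. Since $\Pi(a(n,v))=q(n)$, we have proved
$$a^*\omega=q^*\omega_U\oplus\omega_V.\tag{1}$$

Take kernels in (1) at $(e,v)$. When a symplectic form is pulled back by a submersion, its kernel is the tangent space to the fibre. Applying this to $a$ and to $q$ gives
$$\{(-\kappa,\kappa v):\kappa\in\mathfrak k\}=\mathfrak k\oplus\ker(\omega_V)_v .$$
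The left side has dimension $\dim\mathfrak k$, so $\ker(\omega_V)_v=0$. The equality then gives $\kappa v=0$ for all $\kappa\in\mathfrak k$. Thus $V$ is symplectic and $K^\circ$ acts trivially on it. Now (1) and $\Pi(nv)=nc$ say that $X$ is the flat bundle. This proves part 1.

An isomorphism $F:X_1\to X_2$ restricts to a $\Gamma$-equivariant symplectomorphism $f:V_1\to V_2$, and $F(nv)=nf(v)$. Conversely, for any such $f$, this formula defines an equivariant diffeomorphism $N\times_KV_1\to N\times_KV_2$ over $U$. It is symplectic by (1). ∎

## 5. Proof of Theorem B

**Part 1.** The fibre $V$ is $L$-invariant, and it is symplectic by Theorem A. Equivariance and Hamilton's equation restrict to it. Finally, $\Psi(v)|_{\mathfrak k}=\Pi(v)|_{\mathfrak k}=c|_{\mathfrak k}$.

**Part 2.** Let $V$ be admissible. For $\kappa\in\mathfrak k$ the function $\langle\Psi,\kappa\rangle$ is constant, so $K^\circ$ acts trivially.

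Both $N$ and $G$ are transitive on $U$, and $N/K=G/L$ as manifolds by (F1). Hence
$$G=NL,\qquad \mathfrak g=\mathfrak n+\mathfrak l,\qquad \mathfrak n\cap\mathfrak l=\mathfrak k .$$
Admissibility says exactly that $c$ and $\Psi(v)$ agree on $\mathfrak n\cap\mathfrak l$. So there is a unique $\mu(v)\in\mathfrak g^*$ with
$$\mu(v)|_{\mathfrak n}=c,\qquad \mu(v)|_{\mathfrak l}=\Psi(v).\tag{2}$$
The map $\mu$ is smooth, being an affine function of $\Psi$. It is $L$-equivariant, because $\mu(lv)$ and $l\mu(v)$ have the same restrictions to $\mathfrak n$ and to $\mathfrak l$.

*Uniqueness.* Any extension has $\Phi|_V=\mu$, by (2). Given $g\in G$ and $n\in N$, write $gn=n'l$ with $n'\in N$ and $l\in L$. Then necessarily
$$g[n,v]=[n',lv],\qquad \Phi[n,v]=n\mu(v).\tag{3}$$

*Existence.* Let $G\times L$ act on $G\times V$ by $(h,l)(g,v)=(hgl^{-1},lv)$. Since $\mu$ is equivariant, this action preserves the forms
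$$\alpha=\langle\mu(v),\,g^{-1}dg\rangle,\qquad \Omega=d\alpha+\omega_V .$$
For $Z=(\xi,\lambda)\in\mathfrak g\times\mathfrak l$ we have
$$\iota_Z\alpha=\langle g\mu(v),\xi\rangle-\langle\Psi(v),\lambda\rangle .$$
As $\alpha$ is invariant, Cartan's formula gives $\iota_Zd\alpha=-d\,\iota_Z\alpha$. Adding $\iota_Z\omega_V=-d\langle\Psi(v),\lambda\rangle$ yields
$$\iota_Z\Omega=-d\langle g\mu(v),\xi\rangle.\tag{4}$$

Taking $\xi=0$ shows that $\Omega$ is basic for $L$. By (F3) it descends to a $G$-invariant form $\omega$ on $X=G\times_LV$. Taking $\lambda=0$ shows that the well-defined equivariant map $\Phi[g,v]=g\mu(v)$ is a moment map for $\omega$.

It remains to recognize $X$. Apply (F2) to the group $N$ and the projection $X\to G/L=N/K$. This gives $X=N\times_KV$. By (2), $\alpha$ restricts on $N\times V$ to $\langle c,n^{-1}dn\rangle$, so
$$\Omega|_{N\times V}=q^*\omega_U\oplus\omega_V .$$
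Thus $\omega$ is the flat bundle's form, and in particular it is symplectic. Finally,
$$\Phi[n,v]|_{\mathfrak n}=nc,\qquad l[e,v]=[e,lv],\qquad \Phi[e,v]|_{\mathfrak l}=\Psi(v),$$
so this is the required extension.

**Part 3.** An isomorphism of the $G$-spaces restricts to one of their fibres. Conversely, by Theorem A, an isomorphism $V_1\to V_2$ of hamiltonian $L$-spaces extends uniquely to an isomorphism of hamiltonian $N$-spaces. By (3), the extension respects the $G$-actions and their moment maps. ∎

## 6. The corollaries

The proofs of the theorems are complete. We now recover the consequences that [IZ, §§2–3] draw from their construction.

Fix $\check c\in\mathfrak g^*$ extending $c$, and put
$$A=\ker(\mathfrak g^*\to\mathfrak n^*)=(\mathfrak g/\mathfrak n)^*=(\mathfrak l/\mathfrak k)^* .$$
The group $N$ fixes $A$ pointwise, since it acts trivially on $G/N$ by conjugation. The group $K^\circ$ fixes $\check c$, since $c$ vanishes on $[\mathfrak k,\mathfrak n]$ and on $[\mathfrak k,\mathfrak l]$. We may therefore define
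$$\phi(nK^\circ)=n\check c,\qquad \psi(v)=\mu(v)-\check c\in A,\qquad \theta(lK^\circ)=\check c-l\check c\in A .$$
Formula (3) and the equivariance of $\mu$ become
$$\Phi[\tilde u,v]=\phi(\tilde u)+\psi(v),\tag{5}$$
$$\psi(lv)=l\psi(v)-\theta(lK^\circ).\tag{6}$$

**Homogeneous spaces.** Since $X=G\times_LV$, the group $G$ is transitive on $X$ exactly when $L$ is transitive on $V$. By (2) and (3), $\Phi$ is injective exactly when $\Psi$ is. Hence $X$ is the coadjoint orbit of $\check c$ exactly when $V$ is the coadjoint orbit of $\check c|_{\mathfrak l}$.

**Kœnig's theorem.** This is (5), together with the fact that each summand generates an action on its own factor. Let $N\rtimes L$ act on $\tilde U$ by $(n,l)\,mK^\circ=nlml^{-1}K^\circ$, and on $V$ through $L$. The covering $\tilde U\times V\to X$ carries the diagonal action of $(n,l)$ to the action of $nl\in G$. So the diagonal action is symplectic, and $(\nu,\lambda)$ has hamiltonian $\langle\phi+\psi,\nu+\lambda\rangle$.

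Restricting to the factors shows that each action is symplectic, with hamiltonians given by $\phi$ and by $\psi$ respectively. The pairs $(k^{-1},k)$ with $k\in K^\circ$ act trivially on both factors. The quotient of $N\rtimes L$ by them is the group $\tilde G$ of [IZ].

**The Mackey obstruction.** By its formula, $\theta$ is an $A$-valued 1-cocycle of $L/K^\circ$, and changing $\check c$ changes it by a coboundary. The substitution $\Psi=(\psi+\check c)|_{\mathfrak l}$ identifies admissible $L$-spaces with symplectic $L/K^\circ$-manifolds carrying a map $\psi:V\to(\mathfrak l/\mathfrak k)^*$ that satisfies Hamilton's equation and (6). By Theorem B, these twisted spaces classify the $N$-primary $G$-spaces over $U$.

The class $[\theta]$ vanishes exactly when $c$ has an $L$-fixed extension to $\mathfrak g$. By (2), this means that a point can be made into an admissible $L$-space. By Theorem B, that in turn means that the hamiltonian $N$-space $U$ extends to a hamiltonian $G$-space. If $c|_{\mathfrak k}=0$, this is the case: take $\Psi=0$.

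If $c|_{\mathfrak k}\ne0$, let $\mathfrak j$ be its kernel. It contains $[\mathfrak l,\mathfrak k]$, so $\mathfrak l/\mathfrak j$ is a central extension of $\mathfrak l/\mathfrak k$. The map $\lambda+\mathfrak j\mapsto(\lambda+\mathfrak k,\langle\check c,\lambda\rangle)$ identifies it linearly with $(\mathfrak l/\mathfrak k)\oplus\mathbf R$. Its 2-cocycle is therefore
$$\langle\check c,[\lambda,\lambda']\rangle=\langle D\theta(e)\lambda,\lambda'\rangle ,$$
the derivative of $\theta$.

## Appendix: the usual proof of (F1)

Let $f:M\to E$ be smooth with values in $Hc$. After translating by an element of $H$, it suffices to work near a point $m$ with $f(m)=c$. Choose complements $\mathfrak h=\mathfrak h_c\oplus\mathfrak m$ and $E=\mathfrak hc\oplus S$. By the inverse function theorem, $(\xi,s)\mapsto\exp(\xi)(c+s)$ maps a product of small open balls $B\times S_0\subset\mathfrak m\times S$ diffeomorphically onto a neighbourhood of $c$.

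If $s\in S_0$ and $c+s\in Hc$, then $\xi\mapsto\exp(\xi)(c+s)$ is an immersion $B\to H/H_c$ between manifolds of equal dimension, so its image is open. These images are disjoint and $H/H_c$ is second countable. Hence there are only countably many such $s$.

On a small connected neighbourhood of $m$, write $f=\exp(\xi)(c+s)$ with $\xi$ and $s$ smooth. The function $s$ takes countably many values, so it is identically $0$. Thus $f=\exp(\xi)c$ is smooth as a map into $H/H_c$. ∎
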